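# Reconfiguring feedback vertex sets and target sets in subcubic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every graph of maximum degree three, any two feedback vertex sets of the same size can be transformed into each other in linearly many steps, each exchanging at most two vertices. On cubic graphs these sets are exactly the target sets for threshold 2. If threshold-2 vertices of degree two are also allowed, target set reconfiguration becomes PSPACE-complete for every fixed number of simultaneous exchanges, although minimum target sets can still be found in polynomial time. The same method shows that reconfiguring common bases of two graphic matroids is PSPACE-complete. We also determine the orders for which single exchanges always suffice in cyclically 4-edge-connected cubic graphs, and we settle target set reconfiguration on claw-free graphs.

## 1. Introduction

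Let $G$ be a simple graph with vertex thresholds $\tau$. Initially a set $S$ of *seeds* is active, and a vertex $v$ becomes active once $\tau(v)$ of its neighbours are active. We call $S$ a *target set* if every vertex eventually becomes active. A *feedback vertex set* (FVS) is a set of vertices meeting every cycle. A graph is *subcubic* if its maximum degree is at most three.

A *$j$-jump* replaces at most $j$ elements of a set by equally many others; see [8, 11] for such rules. A *jump* is a 1-jump. The reconfiguration problem asks whether two given solutions of equal size are connected by such steps, with every intermediate set a solution.

### Previous results

Ohsaka [15] proved that target set reconfiguration is polynomial-time solvable on trees and on graphs of maximum degree two. He proved it PSPACE-complete for degrees $\{3,4\}$ with threshold 2, for cubic graphs with thresholds $\{1,2\}$, and for split graphs.

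His classification by degree and threshold has two open entries, both with threshold 2: degrees $\{2,3\}$, and cubic graphs. In both cases a minimum target set can be found in polynomial time by linear matroid parity [12, 16, 17]. The cubic case is FVS reconfiguration on cubic graphs, a problem of Suzuki (see [15]). Ohsaka also left claw-free graphs and cacti open.

Bousquet, Hommelsheim, Kobayashi, Mühlenthaler and Suzuki [1] proved that jumps connect all FVSs of equal size in $K_{3,3}$-minor-free subcubic graphs. They showed that the problem is PSPACE-complete on planar graphs of maximum degree four. They also proved that non-maximum solutions of matroid parity are always reconfigurable, and they asked whether matroid intersection reconfiguration is polynomial-time solvable. Kobayashi, Mahara and Schwarcz [10] proved an exponential lower bound for matroids given by independence oracles. That bound does not apply to explicitly represented matroids.

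### New results

Suppose $X$ is an FVS containing $v$ and $w$, and the union of the cycles of $G-(X-v-w)$ is a subdivision of $K_{3,3}$ with $v,w$ on one side. A *flip* replaces $v,w$ by two degree-three vertices on the other side. It is a reversible 2-jump between FVSs. A *move* is a jump or a flip.

**Theorem 1.** In every subcubic graph, any two FVSs $X,Y$ of equal size are connected by at most $3|X\setminus Y|$ moves. Such a sequence can be found in polynomial time.

Flips cannot occur without a $K_{3,3}$ minor, so this contains the subcubic theorem of [1]. Whether flips can be needed in well-connected graphs depends on the order modulo 4.

**Theorem 2.**

(a) In a cyclically 4-edge-connected cubic graph of order divisible by 4, any two FVSs of equal size are connected by jumps.

(b) For every $n\equiv2\pmod4$ with $n\ge6$, some cyclically 4-edge-connected cubic graph of order $n$ has two minimum FVSs that are not connected by jumps.

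For the other open entry, no bounded number of simultaneous exchanges helps.

**Theorem 3.** For every fixed $j\ge1$, target set reconfiguration under $j$-jumps is PSPACE-complete on graphs with degrees in $\{2,3\}$ and all thresholds equal to 2. This holds even for minimum target sets and graphs of bounded bandwidth.

**Theorem 4.** For every fixed $j\ge1$, deciding whether two common bases of two graphic matroids are connected by $j$-jumps is PSPACE-complete. This holds even if every component of the two representing multigraphs has at most six edges. In particular, linear matroid parity reconfiguration is PSPACE-complete.

**Theorem 5.** Target set reconfiguration under jumps is PSPACE-complete on co-bipartite graphs, and hence on claw-free graphs.

For every $j\ge2$, Theorems 1 and 3 settle both open entries, with opposite answers. For $j=1$, Theorems 3 and 5 settle two of Ohsaka's four open cases. We do not determine the complexity of the single-jump problem on arbitrary cubic graphs, which is Suzuki's question as originally posed, and we do not treat cacti.

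## 2. The cycle space of a subcubic graph

We use the linear formulation that underlies the algorithm of Ueno, Kajitani and Gotoh [17]. The exchange arguments in Lemma 8 and Section 4 are in the style of Lovász's work on matroid matching [13].

Let $H$ be subcubic, let $Z(H)$ be its cycle space over $\mathbb F_2$, and let $\beta(H)=\dim Z(H)$. Each edge defines a coordinate functional on $Z(H)$. Let $L_v$ be the span of the functionals of the edges at $v$. These functionals sum to zero, so $\dim L_v\le2$.

For a vertex set $S$, put $L_S=\sum_{v\in S}L_v$. The common kernel of $L_S$ is $Z(H-S)$, so
$$\beta(H-S)=\beta(H)-\dim L_S .$$

Call $S$ *free* if $\dim L_S=2|S|$. Subsets of free sets are free. A set that is free in a subgraph of $H$ is free in $H$, because restricting functionals cannot increase their rank.

Call an FVS $X$ *tight* if it is free. This is equivalent to $|X|=\beta(H)/2$. It is also equivalent to $\beta(H-(X-x))=2$ for every $x\in X$. A tight FVS is minimum.

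**Lemma 6.** Let $X$ and $Y\ne\emptyset$ be disjoint FVSs of $H$. If $X$ is not tight, then $X-x+y$ is an FVS for some $x\in X$ and $y\in Y$.

*Proof.* For some $x\in X$, the graph $H-(X-x)$ has at most one cycle. Choose $y\in Y$ on that cycle, or arbitrarily if there is none. ∎

The *core* of $H$ is the union of its cycles. A *branch vertex* is a vertex of degree three in the core. Every vertex $v$ with $\dim L_v=2$ is a branch vertex. If the core has $c$ components, counting degrees shows that
$$\text{$H$ has exactly } 2(\beta(H)-c)\text{ branch vertices.}\tag{1}$$

Suppose $\beta(H)=2$ and there is a branch vertex. Then the core is connected and bridgeless and has two branch vertices. It is therefore a *theta*, that is, three internally disjoint paths between two vertices. A vertex meets all cycles of a theta exactly when it is a branch vertex.

If $X$ is tight and $x\in X$, the core of $H-(X-x)$ is thus a theta $\Theta_x$ with $x$ as one branch vertex. Denote the other branch vertex by $\mu_X(x)$. It lies outside $X$, and it is the only vertex to which $x$ can jump.

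**Lemma 7.** Let $X$ be tight, and suppose that $\mu_X(v)=\mu_X(w)=m$ for distinct $v,w\in X$. Then the core $K$ of $H-(X-v-w)$ is a subdivision of $K_{3,3}$ with one side $\{v,w,m\}$. Every branch vertex of $K$ belongs to an FVS at most one move from $X$.

*Proof.* All three edges at $m$ belong to both $\Theta_v$ and $\Theta_w$, so $m$ has no neighbour in $X$. Its three neighbours lie in distinct components $T_1,T_2,T_3$ of the forest $H-X-m$. Following the paths of the two thetas shows that $v$ and $w$ each have exactly one neighbour in each $T_i$.

Take the three edges from $\{v,w,m\}$ to $T_i$, together with the smallest subtree of $T_i$ joining their ends. They form a subdivided claw with centre $b_i\in T_i$. The three claws form a subdivision of $K_{3,3}$. Both this subdivision and $H-(X-v-w)$ have $\beta=4$, so the subdivision is the whole core.

The vertices $v,w$ lie in $X$. A jump reaches $m$, and a flip reaches any two of the $b_i$. ∎

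**Lemma 8.** Let $A,B$ be free sets with $|A|<|B|$. In polynomial time one can find a free set $M\subseteq A\cup B$ with $|M|=|B|$ and $L_A\subseteq L_M$.

*Proof.* Start with $M=B$. Suppose $L_a\not\subseteq L_M$ for some $a\in A$. If $M+a$ is free, let $f$ be any element of $M\setminus A$.

Otherwise $\dim L_{M+a}=2|M|+1$, so the summation map
$$\bigoplus_{u\in M+a}L_u\longrightarrow L_{M+a}$$
has a one-dimensional kernel, spanned by some $(\ell_u)$. Since $A$ is free, $\ell_f\ne0$ for some $f\notin A$.

In both cases $M+a-f$ is free and contains more elements of $A$ than $M$ does. Repeating this step at most $|A|$ times gives the required set. ∎

## 3. Proof of Theorem 1

Put $F(0)=0$, $F(1)=1$, and $F(d)=3(d-1)$ for $d\ge2$. We prove by induction on $d=|X\setminus Y|$ that $F(d)$ moves suffice. The cases $d\le1$ are clear.

Delete $X\cap Y$ from the graph and from both sets. Moves in the remaining graph $H$ give moves in the original graph. We may therefore assume that $X$ and $Y$ are disjoint FVSs of $H$ of size $d\ge2$.

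A *shortcut* is a pair of intersecting FVSs $X',Y'$ that are at most one move from $X$ and $Y$, respectively. If a shortcut exists, induction gives a sequence of length at most $2+F(d-1)\le F(d)$.

If $X$ is not tight, Lemma 6 gives a shortcut. So assume that $X$ is tight. Then $\beta(H)=2d$, and $Y$ is also tight.

**Case 1: both $\mu_X$ and $\mu_Y$ are injective.** Each of $X\cup\mu_X(X)$ and $Y\cup\mu_Y(Y)$ consists of $2d$ branch vertices. By (1), $H$ has at most $4d-2$ branch vertices. The two sets therefore intersect, which gives a shortcut.

**Case 2: one of the maps is not injective.** By symmetry, let $\mu_X(v)=\mu_X(w)$ with $v\ne w$. Let $K$ be the subdivision of $K_{3,3}$ from Lemma 7.

Apply Lemma 8 with $A=X-v-w$ and with $B$ any $(d-1)$-element subset of $Y$. The resulting set $M$ satisfies $\beta(H-M)=2$. Since $L_A\subseteq L_M$, every cycle of $H-M$ lies in $K$.

Any two cycles of $K$ intersect, because each contains at least four of its six branch vertices. Hence $H-M$ has a branch vertex $b$, and its core is a theta. Thus $b$ is a branch vertex of $K$, and $S=M+b$ is an FVS of size $d$.

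Put $p=|M\cap X|$ and $q=|M\cap Y|$. Then $p+q=d-1$. Also $q\ge1$, because $p\le d-2$.

If $p=0$, then $S$ is at most one jump from $Y$. By Lemma 7, some FVS at most one move from $X$ also contains $b$. This is a shortcut.

If $p\ge1$, then both $d-p$ and $d-q$ lie between $2$ and $d-1$. Moreover, $|X\setminus S|\le d-p$ and $|S\setminus Y|\le d-q$. By induction, we can go from $X$ to $S$ and then to $Y$ in at most
$$F(d-p)+F(d-q)=3(2d-p-q-2)=3(d-1)$$
moves.

Each recursive call needs only polynomial-time linear algebra. A call either decreases the bound $d-1$ or splits it into two positive parts, so there are $O(d)$ calls. ∎

## 4. Proof of Theorem 2

A connected cubic graph is *cyclically 4-edge-connected* if every edge cut of size at most three has an acyclic side. An acyclic set of $t\ge1$ vertices has at least $t+2$ outgoing edges. Hence, in such a graph, every cut has at least three edges, and at least four unless one side is a single vertex.

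We use the following consequence of theorems of Jungerman, Xuong and Nebeský; both characterisations involved are stated in [14, Section 3].

> Let $H$ be connected with $\beta(H)$ even. For $A\subseteq E(H)$, let $c$ be the number of components of $H-A$, and let $o$ be the number of those with odd $\beta$. If $c+o-2\le|A|$ for every $A$, then $H$ has a spanning tree $T$ such that every component of $H-E(T)$ has an even number of edges.

**Lemma 9.** Let $G$ be a cyclically 4-edge-connected cubic graph of order $4k$, and let $e$ be an edge. There is a set $M$ of $k$ vertices such that $G-M$ has exactly one cycle, and this cycle contains $e$.

*Proof.* The graph $H=G-e$ is connected, and $\beta(H)=2k$. We check the condition above. It is trivial when $c=1$.

Let $c\ge2$. At least three edges of $G$ leave each component of $H-A$. At least four leave each component with odd $\beta$, except possibly one whose complement is a single vertex. Therefore
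$$2(|A|+1)\ge3c+o-1\ge2c+2o-1,$$
which implies the condition.

Take the resulting tree $T$. The graph $H-E(T)$ has $2k$ edges, and its components are paths and cycles of even length. So some set $M$ of $k$ vertices covers all these edges, and $H-M$ is a forest. Every cycle of $G-M$ then contains $e$, so there is at most one. There is at least one because $\beta(G)=2k+1>2|M|$. ∎

### Part (a)

Let $G$ have order $4k$. By Lemma 9, its minimum FVSs have size $k+1$.

**Sets that are not minimum.** Fix a minimum FVS $N$, and let $X$ be a larger FVS. In $G-(X\cap N)$, the FVS $X\setminus N$ is not minimum, so it is not tight. Unless $N\subseteq X$, Lemma 6 gives a jump that increases $|X\cap N|$. Thus $X$ reaches a superset of $N$, and all supersets of $N$ of a given size are connected.

**Minimum sets.** Suppose that some minimum FVSs $X,Y$ are not connected by jumps. Choose them with $I=X\cap Y$ as large as possible, and write $P=X\setminus I$ and $Q=Y\setminus I$.

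Fix $w\in P$. By Lemma 9, choose $M$ of size $k$ such that $G-M$ has a unique cycle $C$, with $w\in C$. Among all disconnected pairs of minimum FVSs with these same differences $P,Q$, choose one that maximises $|I\cap M|$. By Lemma 6 and the maximality of $|I|$, both $P$ and $Q$ are tight in $G-I$.

We have
$$\beta(G-(X\cap M))\le2|M\setminus X|+1<2|X\setminus M|.$$
So $X\setminus M$ is not tight in $G-(X\cap M)$. Hence, for some $x\in X\setminus M$, the graph $G-(X-x)$ has at most one cycle. Since $X$ is minimum, it has exactly one, say $D$. Tightness of $P$ excludes $x\in P$, so $x\in I$.

The sets $P$ and $Q$ are free in $G-I$, and hence in $G-(I-x)$. They have equal size, so $G-(Y-x)$ also has exactly one cycle, say $D'$.

- If $D\ne D'$, then $D$ contains some $q\in Q$ and $D'$ contains some $p\in P$. One jump on each side gives the FVSs $X-x+q$ and $Y-x+p$. Their intersection is $I-x+p+q$, contrary to the maximality of $|I|$.
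- If $D=D'$, this cycle meets $X\cup Y$ only in $x$. It avoids $w$, so it differs from $C$ and contains some $m\in M$. Since $x\notin M$, we have $m\notin X\cup Y$. Replacing $x$ by $m$ in both sets preserves $P,Q$ and increases $|I\cap M|$, again a contradiction. ∎

### Part (b)

Write $n=4\ell-6$ with $\ell\ge3$. Take three trees with common leaf set $U=\{1,\dots,\ell\}$, otherwise disjoint, whose internal vertices have degree three. Let the first be a caterpillar with its leaves in the order $1,\dots,\ell$. In the second, let the leaves $1$ and $\ell$ have a common neighbour. The union $G$ of the three trees is cubic of order $n$.

Consider a cut with at most three edges. If one side avoids $U$, that side is acyclic. Otherwise each tree contributes exactly one edge, and these edges induce the same bipartition of $U$. If both parts had at least two elements, the first tree would force $1$ and $\ell$ into different parts, while the second would force them into the same part. So the cut isolates one vertex. Hence $G$ is cyclically 4-edge-connected.

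The graph $G-U$ consists of three trees, and each $u\in U$ has one neighbour in each. So $U-u$ is an FVS of size $\ell-1=\beta(G)/2$. It is tight, and $\mu_{U-u}(x)=u$ for every $x\in U-u$. No sequence of jumps therefore leaves the family $\{U-u:u\in U\}$. By Lemma 7, a flip produces a minimum FVS outside this family. ∎

For $\ell=3$ this graph is $K_{3,3}$. For $\ell=4$ and three different trees it is the Petersen graph.

## 5. Proof of Theorem 3

All problems in Theorems 3–5 belong to PSPACE by Savitch's theorem. We prove hardness.

**Lemma 10.** Let $G$ have degrees in $\{2,3\}$ and all thresholds equal to 2. A set $S$ is a target set if and only if $G-S$ is a forest in which each component contains at most one vertex of degree two in $G$.

*Proof.* The set $S$ fails to be a target set exactly when there is a nonempty $W\subseteq V(G)\setminus S$ in which every vertex has at most one neighbour outside $W$. A cycle gives such a set, and so does a path between two distinct degree-two vertices.

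Conversely, for any such $W$, the graph $G[W]$ has no isolated vertex, and its leaves have degree two in $G$. It therefore contains a cycle or a path between two degree-two vertices. ∎

For cubic graphs this is the known equivalence between target sets and FVSs [2].

### 5.1 Constraint logic

A *constraint graph* has nodes of the three types below, and the edges at each node are numbered. Given an orientation, the *out-set* of a node consists of the numbers of its outgoing edges. The orientation is *legal* if every out-set is legal.

| Type | Degree | Legal out-sets |
|---|---|---|
| WIRE | 2 | $\emptyset,\{1\},\{2\}$ |
| AND | 3 | $\emptyset,\{1\},\{2\},\{3\},\{1,2\}$ |
| OR | 3 | all proper subsets of $\{1,2,3\}$ |

Subsets of legal out-sets are legal.

It is PSPACE-complete to decide whether two legal orientations of an AND/OR graph are connected through legal orientations by single edge reversals [6, 7]. This remains true for graphs of bounded bandwidth [18].

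Fix $j$. Given such an instance, replace each edge by a path of $2j+2$ edges whose internal nodes have type WIRE. In the two given orientations, direct each path like its original edge. The resulting graph $\Lambda$ is simple and bipartite, and its girth exceeds $2j$.

**Lemma 11.** The new instance has the same answer as the original one, even if up to $j$ edges may be reversed in each step.

*Proof.* First consider single reversals. An original reversal is simulated by reversing its path edge by edge, starting at the head.

Conversely, in a legal orientation of $\Lambda$ no WIRE node is a source. So each path is either directed or has both end edges pointing into its interior. Along a legal sequence, orient each original edge as its path was oriented when it was last directed. The resulting out-set at each original node is contained in its actual out-set, and is therefore legal. At most one original edge changes in each step.

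Now let two legal orientations of $\Lambda$ differ on a nonempty set $R$ of at most $j$ edges. Since $R$ is a forest, some node $y$ incident with $R$ has all its $R$-edges incoming in the first orientation. Reverse one of these edges. The new out-set at $y$ is contained in its out-set in the second orientation, and the out-set at the other end shrinks. So the reversal is legal. Repeating this reverses all of $R$, one edge at a time. ∎

### 5.2 The construction

For each node $x$ of $\Lambda$, take the acyclic digraph below. It has a source $o_\alpha$ and a sink $i_\alpha$ for each edge number $\alpha$ at $x$. We call these its *terminals*.

- **WIRE:** $o_1,o_2\to a$; $\ a\to s$; $\ s\to i_1,i_2$.
- **AND:** $o_1,o_3\to a$; $\ a\to s$; $\ s\to i_1,b$; $\ o_2\to b$; $\ b\to t$; $\ t\to i_2,i_3$.
- **OR:** $o_2\to r$; $\ r\to a,b$; $\ o_1\to a$; $\ o_3\to b$; $\ a\to s$; $\ b\to t$; $\ s\to i_1,c$; $\ t\to i_3,c$; $\ c\to i_2$.

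The vertices $a,b,c$ are *merges*, with two incoming arcs and one outgoing arc. The vertices $r,s,t$ are *splits*, with one incoming arc and two outgoing arcs. Each digraph has equally many merges and splits; call this number $h_x$.

Replace each split by a triangle, attaching its three arcs to distinct corners, and forget the directions. This is the *gadget* of $x$. It has $4h_x$ nonterminal vertices, all of degree three.

Let an edge $e=xy$ have number $\alpha$ at $x$ and number $\gamma$ at $y$. Identify $o_\alpha$ of $x$ with $i_\gamma$ of $y$, and call the resulting vertex $e_x$. Identify $i_\alpha$ of $x$ with $o_\gamma$ of $y$, and call it $e_y$.

Let $G$ be the resulting graph, with all thresholds equal to 2. Its degree-two vertices are exactly the terminals. For fixed $j$ it has bounded bandwidth, since each original node and edge has been replaced by a piece of bounded size.

Call a vertex set $S$ *normal* if it consists of one corner of each triangle and one of $e_x,e_y$ for each edge $e=xy$ of $\Lambda$. Normal sets have size
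$$k=|E(\Lambda)|+\sum_x h_x .$$

A normal set encodes an orientation: $e$ points away from $x$ exactly when $e_x\notin S$. At a node with out-set $O$, the unseeded terminals are then
$$\{o_\alpha:\alpha\in O\}\cup\{i_\alpha:\alpha\notin O\}.\tag{2}$$

### 5.3 From target sets to orientations

**Lemma 12.** Every target set has size at least $k$. Every target set obtained from a normal set by a $j$-jump is normal.

*Proof.* Let $S$ be a target set. For $e=xy$, put
$$\delta_e=|S\cap\{e_x,e_y\}|-1\in\{-1,0,1\}.$$
For a node $x$ of degree $d_x$, let $\sigma_x$ count the nonterminal seeds of its gadget, and let $u_x$ count its unseeded terminals. Then $u_x=d_x-\sum_{e\ni x}\delta_e$.

The gadget has $6h_x-d_x$ edges between nonterminals. After deleting $S$, it has $4h_x-\sigma_x+u_x$ vertices and at least $6h_x-d_x+u_x-3\sigma_x$ edges. By Lemma 10, it is then a forest with at least $u_x$ components. Hence
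$$6h_x-d_x+u_x-3\sigma_x\le4h_x-\sigma_x,$$
or equivalently
$$2(\sigma_x-h_x)+\sum_{e\ni x}\delta_e\ge0.\tag{3}$$
The left sides of (3) sum to $2(|S|-k)$. So $|S|\ge k$.

If $|S|=k$, equality holds in (3) at every node. Each node is then incident with an even number of edges having $\delta_e\ne0$. If any such edges exist, they contain a cycle of $\Lambda$, so there are more than $2j$ of them.

A $j$-jump from a normal set creates at most $2j$ such edges, and therefore creates none. Equality in (3) now gives $\sigma_x=h_x$ for every $x$. Each of the $h_x$ disjoint triangles needs a seed, so $S$ is normal. ∎

**Lemma 13.** A normal target set encodes a legal orientation.

*Proof.* We show that every illegal out-set gives an unseeded path between two terminals, contrary to Lemma 10. Recall that merges are unseeded.

For the WIRE out-set $\{1,2\}$, take the path $o_1ao_2$. For an AND out-set containing $\{1,3\}$, take $o_1ao_3$.

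For the AND out-set $\{2,3\}$, the unseeded terminals $o_3,i_1,o_2$ lead to the three corners of $s$: through $a$, directly, and through $b$, respectively. Two of these corners are unseeded and adjacent, which completes a path.

For the OR out-set $\{1,2,3\}$, the same argument applies to $o_1,o_2,o_3$ and the triangle $r$. ∎

A sequence of $j$-jumps starting at a normal target set therefore gives a sequence of legal orientations, with at most $j$ reversals per step.

### 5.4 From orientations to target sets

A *routing* of a gadget chooses one outgoing arc at each split. We realise it by seeding the corner of the other outgoing arc. Changing the choice at one split is a single jump.

After these corners are deleted, every vertex other than a sink has exactly one way forward. The gadget thus becomes a forest with one sink in each tree.

A routing *serves* an out-set $O$ if it leads $o_\alpha$ to $i_\alpha$ for every $\alpha\in O$. In that case each tree contains exactly one of the terminals in (2).

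Suppose every gadget has a routing that serves its out-set, and let $S$ be the corresponding normal set. Each component of $G-S$ consists of two trees joined at their only unseeded terminal. By Lemma 10, $S$ is a target set.

**Lemma 14.** Every legal out-set is served by some routing. If $|O|\le1$, any two routings serving $O$ are connected by changes at single splits, through routings serving $O$.

*Proof.* For existence, it suffices to treat the maximal legal out-sets. Choices not listed below are arbitrary.

| Type | Out-set | Choices |
|---|---|---|
| WIRE | $\{\alpha\}$ | $s\to i_\alpha$ |
| AND | $\{1,2\}$ | $s\to i_1,\ t\to i_2$ |
| AND | $\{3\}$ | $s\to b,\ t\to i_3$ |
| OR | $\{1,3\}$ | $s\to i_1,\ t\to i_3$ |
| OR | $\{1,2\}$ | $s\to i_1,\ r\to b,\ t\to c$ |
| OR | $\{2,3\}$ | $t\to i_3,\ r\to a,\ s\to c$ |

The second assertion is trivial for $O=\emptyset$. Let $O=\{\alpha\}$. If the directed path from $o_\alpha$ to $i_\alpha$ is unique, all serving routings agree on it, and the other splits can be changed freely.

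The only remaining case is $\alpha=2$ at an OR node. From any serving routing, first direct both $s$ and $t$ to $c$. This preserves the path in use, and afterwards $r$ can be changed freely. ∎

Fix a serving routing $R_x(O)$ for every node $x$ and every legal out-set $O$. This assigns a normal target set to each legal orientation. Let $X,Y$ be the sets assigned to the two given orientations. They are minimum by Lemma 12.

Consider a legal reversal of an edge from $x\to y$ to $y\to x$. It shrinks the out-set at $x$ to some $O'_x$ and enlarges the out-set at $y$ to some $O'_y$. Simulate it in three stages:

1. Change the routing at $y$ to $R_y(O'_y)$.
2. Move the seed from $e_y$ to $e_x$.
3. Change the routing at $x$ to $R_x(O'_x)$.

In stages 1 and 3, both routings involved serve the smaller of the two out-sets. This is the current out-set at that node, and it has at most one element. Lemma 14 therefore applies. In stage 2, the routings serve the out-sets both before and after the jump. So every intermediate set is a target set.

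Together with Lemmas 11–13, this shows that $X$ and $Y$ are connected by $j$-jumps exactly when the constraint logic instance is positive. ∎

**Corollary 15.** For every fixed $j$, FVS reconfiguration under $j$-jumps is PSPACE-complete on cubic graphs if the vertices of one prescribed induced tree may not be used.

*Proof.* Add to $G$ a tree whose leaves are the terminals and whose new vertices have degree three. Forbid the new vertices. By Lemma 10, the permitted FVSs of this cubic graph are exactly the target sets of $G$. ∎

Theorem 1 therefore fails when some vertices are forbidden.

## 6. Proof of Theorem 4

Use the same bipartite constraint graph $\Lambda$, and take the terminals as the ground set. For each node $x$, define a multigraph $J_x$ on the vertices $\{0,\dots,d_x\}$ whose edges are the terminals at $x$. The table gives their ends.

| Type | $o_1$ | $o_2$ | $o_3$ | $i_1$ | $i_2$ | $i_3$ |
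|---|---|---|---|---|---|---|
| WIRE | 01 | 01 | – | 02 | 12 | – |
| AND | 01 | 02 | 01 | 12 | 03 | 23 |
| OR | 12 | 23 | 31 | 01 | 02 | 03 |

The cycles that contain at most one of $o_\alpha,i_\alpha$ for each $\alpha$ are:

- $\{o_1,o_2\}$ for WIRE;
- $\{o_1,o_3\}$ and $\{i_1,o_2,o_3\}$ for AND;
- $\{o_1,o_2,o_3\}$ for OR.

Hence the set (2) is a spanning tree of $J_x$ exactly when $O$ is legal.

For each of the two colour classes of $\Lambda$, take the cycle matroid of the disjoint union of its graphs $J_x$. Each terminal occurs once in each matroid. A set $B$ is a common basis exactly when it restricts to a spanning tree of every $J_x$.

Put $\delta_e=|B\cap\{e_x,e_y\}|-1$. The common bases with all $\delta_e=0$ correspond bijectively to the legal orientations.

Every common basis contains exactly $d_x$ terminals at $x$, so $\sum_{e\ni x}\delta_e=0$. As in Lemma 12, the edges with $\delta_e\ne0$ either do not exist or number more than $2j$. Thus a $j$-jump cannot leave the family of bases that encode orientations. Within this family, $j$-jumps are exactly reversals of at most $j$ edges. Lemma 11 gives the hardness.

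Finally, matroid intersection is a special case of matroid parity: take the direct sum of the two matroids and pair the two copies of each element. ∎

## 7. Proof of Theorem 5

We reduce from vertex cover reconfiguration under jumps, which is PSPACE-complete [6, 9]. The idea of confining the seeds by large thresholds comes from the split-graph reduction of Nichterlein, Niedermeier, Uhlmann and Weller [3], which is also used in [15].

Let the input graph have vertex set $U$ and edges $E_1,\dots,E_{m-1}$, and let the covers have size $k$, where $1\le k<|U|$. Put $E_m=U$.

Form two cliques, $U$ and $W=W_1\cup\dots\cup W_m$, where the $W_i$ are disjoint sets of size $k$. Join $u\in U$ to all of $W_i$ exactly when $u\in E_i$. This graph is co-bipartite. Set
$$\tau(w)=(i-1)k+1\quad(w\in W_i),\qquad \tau(u)=k+|N(u)\cap W|\quad(u\in U).$$

We claim that the target sets of size $k$ are exactly the vertex covers of size $k$. Such a cover meets every $E_i$, so it activates $W_1,\dots,W_m$ in turn and then all of $U$.

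Conversely, let $S$ be a target set of size $k$, and activate vertices one at a time. Let $u$ be the first nonseed of $U$ to become active. Its threshold forces $S\subseteq U$, and it forces $W_m$ to be active before $u$.

Suppose that $S$ misses some $E_i$. Let $w$ be the first vertex activated in $W_i\cup\dots\cup W_m$. It is activated before $u$, and at that time it has at most $(i-1)k$ active neighbours in $W$. If $w\in W_i$, it has no active neighbour in $U$, so its threshold is not met. If $w$ lies in a later block, it has at most $ik$ active neighbours, while its threshold is at least $ik+1$. Both cases are impossible, so $S$ is a vertex cover.

The two instances therefore have the same solutions and the same jumps. ∎
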